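\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Result}
\begin{document}

\title{The stationary state and the storage capacity of an associative memory model
storing finite limit cycles, without the Maxwell construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, at zero temperature, a Hebbian network of $N$ spins that stores $\alpha N/l$ limit cycles of $l$ steps each.
Its path-integral equations contain a retarded self-interaction.
Their stationary state has so far been obtained by assuming that every spin becomes periodic and by applying the Maxwell construction.
We analyze the equations at all times with neither assumption.
We prove explicit bounds on the storage capacity, for example $\alpha_c\ge0.20$ for all $l\ge3$ and $\alpha_c\ge0.26$ for all $l\ge10$.
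For all $l\ge3$ and $\alpha\le0.18$, and throughout the retrieval phase when $l$ is large,
any two states on the trajectory differ in at least a fraction $e^{-1/\alpha}/25$ of the spins.
Hence the assumed periodic state is not reached.

For large $l$ we derive the stationary state equations that replace those of the signal-to-noise analysis (SCSNA).
We prove that $\alpha_c(l)=\alpha_\infty[1-K_*U_*^l+o(U_*^l)]$,
with $\alpha_\infty\simeq0.26906$, $U_*\simeq0.5062$ and $K_*\simeq1.307$.
The Maxwell construction gives $2$ in place of $K_*$.
The signal-to-noise analysis is therefore not exact: for long cycles it underestimates both the overlap and the storage capacity.
\end{abstract}

\maketitle

\section{Introduction}

The retrieval dynamics of a correlation-type associative memory is hard to follow over long times,
because the past of a spin acts back on it through the network.
This retarded self-interaction is present in the Hopfield model \cite{hopfield},
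whose replica symmetric storage capacity is $0.138$ \cite{ags}.
D\"uring et al found that it vanishes when a single infinite sequence is stored, and obtained the capacity $0.269$ \cite{during}.
Kawamura and Okada gave the transient dynamics of that model in closed form \cite{kawamura}.
The same recursion describes the layered network of Domany et al \cite{domany}.

Mimura, Kawamura and Okada connected the two models by storing extensively many cycles of a finite length $l$ \cite{mko}.
They derived the path-integral equations for the transient dynamics.
To obtain a stationary state at zero temperature, they assumed that each spin becomes periodic, $\sigma(t+l)=\sigma(t)$,
and removed the self-interaction by the Maxwell construction.
The outcome coincides with the self-consistent signal-to-noise analysis (SCSNA) of Shiino and Fukai \cite{shiino},
and they concluded that the latter is exact in the stationary state.
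Recently, Aguilera and De Martino extended the path-integral equations to general couplings between patterns \cite{aguilera}.
When the self-interaction is present, they solve the equations by Monte Carlo sampling over a finite time.
Mishima et al solved a many-body sequence model in which it is again absent \cite{mishima}.
To our knowledge, Ref.~\cite{mko} remains the only analytical description of the long-time behavior for finite $l\ge3$.

There is a reason to doubt the periodicity.
The couplings are asymmetric for $l\ge3$.
Derrida et al showed that two trajectories retrieving the same pattern do not merge
in a diluted asymmetric network \cite{dgz} or in a layered one \cite{meir}.
Eissfeller and Opper found numerically that sufficient asymmetry prevents freezing in a spin glass \cite{eissfeller}.
Two successive passages around a long cycle resemble two such trajectories.
However, they interact through the self-interaction, which favors freezing and must be controlled for an infinite time.

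In this paper, we obtain this control.
We use three properties of the effective spin: its response is non-negative,
its projection on the Gaussian noise is small when the overlap is large,
and a definite amount of new noise is generated at every step.
They give explicit regions of retrieval and of non-periodic motion for every $l\ge3$ (Result 1).
For large $l$ they give the stationary state (Result 2) and the storage capacity (Result 3),
including the exact leading term caused by the finite length of the cycles.
This term differs from that of Ref.~\cite{mko}.
Our starting point is the transient equations of Ref.~\cite{mko}, which we do not rederive.
All the results are proved from these equations with no further assumption.

\section{Definitions}

The network has $N$ spins $\sigma_i=\pm1$, updated in parallel by
\begin{equation}
\sigma_i(t+1)=\sgn\sum_{j}J_{ij}\sigma_j(t),\qquad
J_{ij}=\frac1N\sum_{\nu=1}^{\alpha N/l}\sum_{\mu=1}^{l}\xi_i^{\nu,\mu+1}\xi_j^{\nu,\mu}.
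\end{equation}
The $\xi_i^{\nu,\mu}$ are independent unbiased signs, and $\mu$ is read modulo $l$.
Throughout, $l\ge3$ and $0<\alpha\le1/2$.
The network starts on a stored pattern, $\sigma_i(0)=\xi_i^{1,0}$, and $N\to\infty$ is taken at fixed time.
The overlap $m(t)$ and the correlation $C(t,u)$ are the limits of
$N^{-1}\sum_i\xi_i^{1,t}\sigma_i(t)$ and $N^{-1}\sum_i\sigma_i(t)\sigma_i(u)$.
Thus $[1-C(t,u)]/2$ is the fraction of spins in which the states at times $t$ and $u$ differ.
The storage capacity $\alpha_c(l)$ is the supremum of those $\alpha'$ for which $\inf_tm(t)>0$ at every loading rate $\alpha\le\alpha'$.

For $x>0$ we use the functions
\begin{equation}
n(x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}},\quad
M(x)={\rm erf}\Bigl(\frac x{\sqrt2}\Bigr),\quad
U(x)=\frac{2xn(x)}{M(x)},\quad
A(x)=\frac{M(x)^2}{x^2}-4n(x)^2 .
\end{equation}
The function $S=1/U=\sum_{k\ge0}x^{2k}/(2k+1)!!$ is increasing, and
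\begin{equation}
A'(x)=8xn(x)^2\Bigl[1-\frac{S(S-1)}{x^2}\Bigr].
\end{equation}
The ratio $S(S-1)/x^2$ grows from $1/3$ to $\infty$ with a positive derivative.
Hence $A$, which vanishes at $0$ and at $\infty$, has a single critical point $x_*$, and $A''(x_*)<0$.
We write $\alpha_\infty=A(x_*)$ and $U_*=U(x_*)$.
The number $\alpha_\infty$ is the capacity found in Ref.~\cite{during}.

\section{Path-integral analysis}

According to Sec.~III of Ref.~\cite{mko}, the limit $N\to\infty$ is described by the single spin
\begin{equation}
\sigma(0)=\xi^0,\qquad
\sigma(t+1)=\sgn\bigl[\xi^{t+1}m(t)+\theta(t)+\sqrt\alpha\,v(t)+(\Gamma\sigma)(t)\bigr].
\label{eq:single}
\end{equation}
Here $\xi^0,\dots,\xi^{l-1}$ are independent signs, indexed modulo $l$.
The noise $v$ is an independent centered Gaussian process with covariance $R$.
The order parameters are $m(t)=\av{\xi^t\sigma(t)}$, $C(t,u)=\av{\sigma(t)\sigma(u)}$ and
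$G(t,u)=\partial\av{\sigma(t)}/\partial\theta(u)$, evaluated at $\theta=0$.
The derivative is taken at fixed $m$, $\Gamma$ and $R$.
With $B=\sum_{k\ge1}G^{kl}$, the kernels are
\begin{equation}
\Gamma=\alpha\sum_{k\ge1}G^{kl-1},\qquad
R=\sum_{a=0}^{l-1}G^a(1+B)\,C\,(1+B)^T(G^T)^a .
\label{eq:kernels}
\end{equation}
We have carried out the sum over roots of unity in the expression of Ref.~\cite{mko} for $\Gamma$.
Since $G$ is strictly lower triangular, these equations determine everything recursively in time.

The times split into $l$ classes modulo $l$.
Suppose that, up to time $t$, $C(t',u)=0$ unless $t'\equiv u$, and $G(t',u)=0$ unless $t'\equiv u+1$.
By (\ref{eq:kernels}), the noises in different classes are then independent, and $\Gamma$ couples only spins of the same class.
The spin $\sigma(t+1)$ is an odd function of $\xi^{t+1}$ and of those $v(u)$ and $\theta(u)$ with $u\equiv t$.
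The same selection rules therefore hold at time $t+1$, and hence at all times.

We put $s(t)=\xi^t\sigma(t)$ and $\phi(t)=\sqrt\alpha\,\xi^{t+1}v(t)$.
Then $\phi$ is Gaussian with covariance $\Sigma=\alpha R$, and
\begin{equation}
s(0)=1,\qquad s(t+1)=\sgn[m(t)+\phi(t)+\eta(t)],\qquad \eta=\Gamma s .
\label{eq:s}
\end{equation}
Now $m(t)=\av{s(t)}$, and $C(t,u)=\av{s(t)s(u)}$ for $t\equiv u$.
The entry $G(t,u)$ is the response of $\av{s(t)}$ to a field added to $\phi(u)$.
Since $G^l(1+B)=B$, the sum in (\ref{eq:kernels}) telescopes to
\begin{equation}
\Sigma=\alpha C+X+\alpha(BC+CB^T),\qquad X=G\Sigma G^T .
\label{eq:Sigma}
\end{equation}
We introduce
\begin{equation}
V_t=\Sigma(t,t),\qquad x_t=\frac{m(t)}{\sqrt{V_t}},\qquad \gamma_t=\sum_u|\Gamma(t,u)| ,
\end{equation}
so that $|\eta(t)|\le\gamma_t$.
Let ${\cal F}_t$ denote the history $\{\phi(u):u<t\}$. It determines $\eta(t)$ and $s(0),\dots,s(t)$.
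Let $\delta_t^2$ be the variance of $\phi(t)$ given ${\cal F}_t$.
Appendix~\ref{app:new} shows that $\delta_t>0$, so all averages are smooth in the external fields.

The rest of the paper relies on two lemmas.

\begin{lemma}\label{lem:pos}
(a) The overlaps and all entries of $G$, $\Gamma$ and $\Sigma$ are non-negative, and $C(t,u)\ge m(t)m(u)$ for $t\equiv u$.
(b) If $m(t)\ge M(x)$ with $x\ge0$, then $X(t,t)\le4n(x)^2$. In particular, $X(t,t)\le2/\pi$.
\end{lemma}

{\it Proof.}
Assume (a) up to time $t$.
As $\Gamma\ge0$, the spins up to time $t+1$ are non-decreasing functions of $\phi$. Hence $G(t+1,u)\ge0$.
Let $s^-$ solve (\ref{eq:s}) with the same $\phi$, with $-m$ in place of $m$, and with $s^-(0)=-1$.
Then $s^-\le s$, and $-s^-$ has the same law as $s$. Hence
\begin{equation}
2m(t+1)=\av{s(t+1)-s^-(t+1)}\ge0 .
\label{eq:minus}
\end{equation}
Pitt's theorem \cite{pitt} states that bounded non-decreasing functions of a Gaussian vector
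have a non-negative covariance if all entries of its covariance matrix are non-negative.
This gives the bound on $C(t+1,u)$. By (\ref{eq:kernels}), the new entries of $\Gamma$ and $\Sigma$ are non-negative.

Part (b) is the standard bound on the linear part of a function of Gaussian variables.
By Gaussian integration by parts, $\sum_uG(t,u)\phi(u)$ is the orthogonal projection of $s(t)$ on the linear span of $\phi$.
Its squared norm is $X(t,t)$. Thus, for a suitable standard Gaussian variable $Z$,
\[
X(t,t)^{1/2}=\av{s(t)Z}=\av{s(t)(Z+x)}-xm(t)\le\av{|Z+x|}-xM(x)=2n(x).\qquad\square
\]

The second lemma says that a weak self-interaction cannot stop the production of new noise.
It is proved in Appendix~\ref{app:new}. Put
\begin{equation}
\delta_*=\tfrac25\sqrt\alpha\,e^{-1/(2\alpha)},
\end{equation}
and note that $\delta_0=\sqrt\alpha\ge\delta_*$.

\begin{lemma}\label{lem:new}
If $\delta_t\ge\delta_*$, $V_t\le2$ and $\gamma_t\le\delta_*/2$, then $\delta_{t+1}\ge\delta_*$ and
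\begin{equation}
\frac{1-C(t+1,u)}2\ge\frac{e^{-1/\alpha}}{25}\qquad\mbox{for all }u\le t .
\label{eq:flip}
\end{equation}
\end{lemma}

\section{The stationary state}

For comparison, we first recall the equations obtained in Ref.~\cite{mko} by the Maxwell construction and by the SCSNA.
They are $m=M(x)$, $U=2n(x)/\sqrt{\alpha\rho}$ and $\rho=(1-U^{2l})/[(1-U^2)(1-U^l)^2]$, where $x=m/\sqrt{\alpha\rho}$.
Eliminating $\rho$ gives
\begin{equation}
m=M(x),\qquad \alpha=A(x)\,\frac{1-U(x)^l}{1+U(x)^l}.
\label{eq:maxwell}
\end{equation}
Let $\alpha_M(l)$ be the maximum of the last expression over $x$.
It is $\alpha_\infty-O(U_*^l)$, so the maximizer is $x_*+O(U_*^{l/2})$. Therefore
\begin{equation}
\alpha_M(l)=\alpha_\infty\bigl[1-2U_*^l+O(lU_*^{3l/2})\bigr].
\label{eq:alphaM}
\end{equation}

\medskip\noindent{\bf Cycles of any length $l\ge3$.}
Fix $x>0$ and define
\begin{equation}
Y=\frac{2n(x)}{\sqrt\alpha\,M(x)},\qquad
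\hat\gamma=\frac{\alpha Y^{l-1}}{1-Y^l},\qquad
\hat V=\alpha\,\frac{1+Y^l}{1-Y^l}+4n(x)^2 .
\end{equation}
Assume that $Y<1$ and
\begin{equation}
x\sqrt{\hat V}+\hat\gamma\le M(x).
\label{eq:crit}
\end{equation}
Suppose that $m(u)\ge M(x)$ for all $u\le t$, as is true for $t=0$.
By Lemma~\ref{lem:pos}(a) and (\ref{eq:Sigma}), the entries of $\Sigma$ within one class are at least $\alpha M(x)^2$ up to time $t$.
Each row of $G$ is non-negative and is supported in one class.
Lemma~\ref{lem:pos}(b) thus gives, for $u\le t$,
\[
\alpha M(x)^2\Bigl[\sum_{u'}G(u,u')\Bigr]^2\le X(u,u)\le4n(x)^2 .
\]
So these rows of $G$ have sums at most $Y$, and the corresponding rows of $G^j$ have sums at most $Y^j$.
It follows from (\ref{eq:kernels}) and (\ref{eq:Sigma}) that $\gamma_t\le\hat\gamma$ and $V_t\le\hat V$.
Consequently
\[
m(t+1)\ge\av{\sgn[m(t)-\gamma_t+\phi(t)]}\ge M\Bigl(\frac{M(x)-\hat\gamma}{\sqrt{\hat V}}\Bigr)\ge M(x),
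\]
which closes the induction.
Condition (\ref{eq:crit}) also implies $\hat V\le M(x)^2/x^2\le2/\pi$.
If $\hat\gamma\le\delta_*/2$, Lemma~\ref{lem:new} therefore applies at every step.

Table~\ref{tab} lists points at which these conditions hold.
Appendix~\ref{app:table} shows that they then hold, with a larger $x$, for all smaller $\alpha$ and all larger $l$.

\begin{result}\label{res:1}
If $Y<1$ and (\ref{eq:crit}) holds, then $m(t)\ge M(x)$ for all $t$.
If also $\hat\gamma\le\delta_*/2$, then (\ref{eq:flip}) holds for all $t$.
In particular,
\[
\alpha_c(l)\ge0.20,\ 0.22,\ 0.24,\ 0.25,\ 0.26\qquad\mbox{for }l\ge3,\ 4,\ 5,\ 7,\ 10,
\]
respectively.
The bound (\ref{eq:flip}) holds for all $t$ at all loading rates up to these values, except that $0.20$ is to be replaced by $0.18$.
\end{result}

In these regions the cycle is retrieved forever, but the microscopic state does not approach a periodic orbit of any period.
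The assumption $\sigma(t+l)=\sigma(t)$ of Ref.~\cite{mko} thus fails for every $l\ge3$.

\begin{table}[htbp]
\caption{Evaluation of the conditions of Result~\ref{res:1} at $(l,\alpha,x)=(l_1,\alpha_1,x_1)$.
The first row is used only for retrieval.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$l_1$&$\alpha_1$&$x_1$&$Y$&$x\sqrt{\hat V}+\hat\gamma$&$M(x)$&$\hat\gamma$&$\delta_*/2$\\ \hline
3&0.20&2.00&0.253&0.9473&0.9545&0.0130&0.0073\\
3&0.18&2.25&0.153&0.9729&0.9756&0.0042&0.0053\\
4&0.22&1.90&0.297&0.9379&0.9426&0.0058&0.0097\\
5&0.24&1.70&0.422&0.9102&0.9109&0.0077&0.0122\\
7&0.25&1.60&0.498&0.8847&0.8904&0.0039&0.0135\\
10&0.26&1.50&0.586&0.8633&0.8664&0.0021&0.0149
\end{tabular}
\end{ruledtabular}
\end{table}

\medskip\noindent{\bf The stationary state equations for long cycles.}
We now fix $\alpha_0>0$, let $\alpha\in[\alpha_0,1/2]$, and take $l$ sufficiently large.
All $O(\cdot)$ terms are uniform in $t$, $l$ and $\alpha$.
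The letter $c$ in inequalities denotes a positive constant with the same uniformity.
Since $V_t\ge\alpha$, we have $0\le x_t\le\alpha_0^{-1/2}$.
The next lemma is proved in Appendix~\ref{app:uniform}.

\begin{lemma}\label{lem:uniform}
There is a $\lambda\in(U_*,1)$, depending only on $\alpha_0$, with the following properties.
The hypotheses of Lemma~\ref{lem:new} hold for all $t$, and
\begin{equation}
m(t+1)=M(x_t)+O(\lambda^l),\qquad V_{t+1}=\alpha+4n(x_t)^2+O(\lambda^l).
\label{eq:zeroth}
\end{equation}
Put $\zeta=\lambda^{l/3}$. If $x_t\le\zeta$ for all large $t$, then $m(t)\to0$ exponentially.
\end{lemma}

It follows that
\begin{equation}
x_{t+1}=f(x_t)+O(\zeta^3),\qquad f(x)=\frac{M(x)}{\sqrt{\alpha+4n(x)^2}} .
\label{eq:map}
\end{equation}
The map $f$ is the recursion of the infinite sequence \cite{kawamura,domany}. It is increasing, and
\begin{equation}
f(x)^2-x^2=\frac{x^2[A(x)-\alpha]}{\alpha+4n(x)^2}.
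\label{eq:fA}
\end{equation}

The first correction to (\ref{eq:map}) depends on the correlation between successive passages around the cycle.
Let $Q(x,y)=\av{\sgn(x+Z)\sgn(x+Z')}$, where $Z$ and $Z'$ are standard Gaussian variables with correlation $y$.
Then $Q(x,0)=M(x)^2$, $Q(x,1)=1$ and
\begin{equation}
\frac{\partial Q}{\partial y}=\frac{2}{\pi\sqrt{1-y^2}}\,e^{-x^2/(1+y)} .
\label{eq:Qprime}
\end{equation}
So $Q(x,\cdot)$ is increasing and strictly convex on $[0,1]$, with infinite slope at $1$.
Besides $y=1$, it has exactly one fixed point $q=q(x)\in(0,1)$.
This is the type of fixed point that describes two trajectories in Refs.~\cite{dgz,meir}.
We define
\begin{equation}
q=Q(x,q),\qquad b=M\Bigl(x\sqrt{\frac{1-q}{1+q}}\Bigr),\qquad
K(x)=2q-b\Bigl[\frac{2M(x)}{x^2}+4xn(x)\Bigr].
\label{eq:qbK}
\end{equation}
Since $q<1$ and $b>0$, we have $K(x)<2$.

\begin{lemma}\label{lem:first}
Fix $\bar x\ge x_*$, put $\varepsilon=U(\bar x)^l$, and evaluate $q$ and $b$ at $\bar x$.
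Suppose that $|\alpha-A(\bar x)|\le\zeta$ and $t\ge3l$.
Suppose also that $x_u\ge\bar x-\zeta$ for all $u\le t$, and that $x_u\le\bar x+\zeta$ for $t-3l\le u\le t$.
Then
\begin{align}
m(t+1)&=M(x_t)+\alpha\varepsilon b+O(\varepsilon\vartheta^l),\label{eq:m1}\\
V_{t+1}&=\alpha+4n(x_t)^2+2\alpha\varepsilon\,[q-2\bar xn(\bar x)b]+O(\varepsilon\vartheta^l),\label{eq:V1}\\
C(t+1,t+1-l)&=q+O(\vartheta^l).\label{eq:C1}
\end{align}
The number $\vartheta\in(\lambda^{1/3},1)$ and the implied constants depend only on $\alpha_0$ and $\bar x$.
\end{lemma}

The proof is in Appendix~\ref{app:first}.
The quantity $b$ is, to leading order, the mean value one period earlier of a spin whose present field is at the threshold.
It is positive, so the self-interaction raises the overlap.
For any $y$ with $|y-\bar x|\le\zeta$, Eqs.~(\ref{eq:m1}) and (\ref{eq:V1}) combine into
\begin{equation}
V_{t+1}\Bigl(\frac{x_{t+1}^2}{y^2}-1\Bigr)
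=\frac{M(x_t)^2}{y^2}-4n(x_t)^2-\alpha-\alpha\varepsilon K(\bar x)+O(\varepsilon\vartheta^l).
\label{eq:key}
\end{equation}

Let us fix $\alpha=\alpha_0<\alpha_\infty$, and let $\bar x>x_*$ be the larger root of $A(x)=\alpha$.
By (\ref{eq:fA}), $f(\bar x)=\bar x$ and $f(x)<x$ for $x>\bar x$. Moreover,
\[
f'(\bar x)=1+\frac{\bar xA'(\bar x)}{2[\alpha+4n(\bar x)^2]}\in(0,1).
\]
Hence $f(\bar x-\zeta)\ge\bar x-\zeta+c\zeta$, and $f(x)\le x-c\zeta$ for $\bar x+\zeta\le x\le\alpha^{-1/2}$.
The initial value $x_0=\alpha^{-1/2}$ exceeds $\bar x$, because $A(x)<x^{-2}$.
By (\ref{eq:map}) and the monotonicity of $f$, we get $x_t\ge\bar x-\zeta$ for all $t$, and $x_t\le\bar x+\zeta$ for all large $t$.
Lemma~\ref{lem:first} therefore applies at all large times.

Take $y=x_t$ in (\ref{eq:key}), and put $\Delta_t=x_t-\bar x-\alpha\varepsilon K(\bar x)/A'(\bar x)$. This gives
\[
\Delta_{t+1}=[f'(\bar x)+O(\zeta)]\Delta_t+O(\varepsilon\vartheta^l).
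\]
Thus $\limsup_t|\Delta_t|=O(\varepsilon\vartheta^l)$, and (\ref{eq:m1}) yields the stationary overlap.

\begin{result}\label{res:2}
Fix $0<\alpha<\alpha_\infty$, and let $\bar x>x_*$ solve $A(\bar x)=\alpha$.
There is a $\vartheta<1$ such that, for all large $l$ and all sufficiently large $t$,
\begin{equation}
m(t)=M+\alpha U^l\Bigl[b-\frac{2nK}{|A'|}\Bigr]+O(\vartheta^lU^l),\qquad C(t,t-l)=q+O(\vartheta^l),
\label{eq:stat}
\end{equation}
where all functions are evaluated at $\bar x$.
\end{result}

In other words, up to terms $O(\vartheta^lU^l)$, the stationary state equations are
\begin{equation}
m=M(x)+\alpha U^lb,\qquad
\frac{m^2}{x^2}=\alpha+4n(x)^2+2\alpha U^l\,[q-2xn(x)b],
\end{equation}
together with (\ref{eq:qbK}).
To this order, the Maxwell equations (\ref{eq:maxwell}) are what results from the spurious fixed point $q=1$, for which $b=0$ and $K=2$.
The true overlap exceeds the Maxwell value by $\alpha U^l[b+2n(2-K)/|A'|]+O(\vartheta^lU^l)$.
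This is positive for large $l$, at every fixed loading rate below $\alpha_\infty$.

\medskip\noindent{\bf The storage capacity.}
We take $\alpha_0=0.18$, since smaller loading rates are covered by Result~\ref{res:1}, which gives $m(t)\ge0.97$ there.
We use Lemma~\ref{lem:first} with $\bar x=x_*$ and $\varepsilon=U_*^l$. Put $K_*=K(x_*)$ and
\begin{equation}
\alpha_\pm=\alpha_\infty\bigl[1-K_*\varepsilon\pm D\varepsilon\vartheta^l\bigr].
\end{equation}
The constant $D$ is chosen large compared with the constant in (\ref{eq:key}), and then $l$ is taken large.
Note that $\alpha_\pm=\alpha_\infty+O(\zeta^3)$.

First let $\alpha\le\alpha_-$. Then $x_0=\alpha^{-1/2}>x_*+\zeta$.
Suppose that there is a first time $\tau$ with $x_\tau<x_*$.
Then $x_*>x_\tau\ge f(x_*)-O(\zeta^3)$, and (\ref{eq:fA}) forces $\alpha=\alpha_\infty+O(\zeta^3)$.
As $A'(x_*)=0$, it follows that $f(x_*+y)\ge x_*+y-O(\zeta^2)$ for $0\le y\le\zeta$.
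Since $f$ is increasing, the quantity $\min(x_u-x_*,\zeta)$ loses at most $O(\zeta^2)$ in each step before $\tau$.
To fall from $\zeta$ to below $0$, it needs at least $c/\zeta>3l+1$ steps.
Hence $\tau>3l+1$, and $x_u<x_*+\zeta$ for $\tau-3l-1\le u<\tau$.

Lemma~\ref{lem:first} thus applies at $t=\tau-1$.
We put $y=x_*$ in (\ref{eq:key}), and use $M(x_t)\ge M(x_*)$ and $n(x_t)\le n(x_*)$. We obtain
\[
V_\tau\Bigl(\frac{x_\tau^2}{x_*^2}-1\Bigr)\ge\alpha_\infty-\alpha-\alpha_\infty\varepsilon K_*-O(\varepsilon\vartheta^l)>0,
\]
which contradicts $x_\tau<x_*$.
So $x_t\ge x_*$ for all $t$, and (\ref{eq:zeroth}) gives $m(t)\ge M(x_*)-O(\lambda^l)$.

Next let $\alpha_+\le\alpha\le1/2$.
On $[0,\alpha_0^{-1/2}]$ we have $A(x)\le\alpha_\infty-c(x-x_*)^2$. By (\ref{eq:fA}),
\[
f(x)\le x-c\zeta^2\qquad\mbox{for }x\in I=[\zeta,x_*-\zeta]\cup[x_*+\zeta,\alpha_0^{-1/2}].
\]
The error in (\ref{eq:map}) is smaller than this drift, so $x_t$ decreases at a definite rate while it lies in $I$.
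Since $f$ is increasing, $x_t\le a\in I$ also implies $x_{t+1}\le a$.
Hence $x_t\le x_*+\zeta$ for all large $t$.
If $x_t$ ever falls below $x_*-\zeta$, then $x_t\le\zeta$ for all large $t$, and $m(t)\to0$ by Lemma~\ref{lem:uniform}.

It remains to exclude that $x_t\ge x_*-\zeta$ for all $t$.
In that case $\alpha\le\alpha_\infty+\zeta$, since otherwise $x_t$ would decrease by at least $c\zeta$ at every step.
Lemma~\ref{lem:first} then applies at all large times. With $y=x_t$ and $A(x_t)\le\alpha_\infty$, Eq.~(\ref{eq:key}) gives
\[
V_{t+1}\Bigl(\frac{x_{t+1}^2}{x_t^2}-1\Bigr)\le\alpha_\infty-\alpha-\alpha_\infty\varepsilon K_*+O(\varepsilon\vartheta^l)\le-\varepsilon\vartheta^l .
\]
As $V_{t+1}\le2$, this makes $x_t$ tend to $0$, a contradiction. We have proved the main result.

\begin{result}\label{res:3}
There are constants $l_0$, $D$ and $\vartheta<1$ such that the following holds for all $l\ge l_0$.
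If $\alpha\le\alpha_-$, then $m(t)\ge M(x_*)-O(\vartheta^l)$ for all $t$.
If $\alpha_+\le\alpha\le1/2$, then $m(t)\to0$ exponentially.
The bound (\ref{eq:flip}) holds for all $t$ and all $\alpha\le1/2$.
In particular,
\begin{equation}
\alpha_c(l)=\alpha_\infty\bigl[1-K_*U_*^l+O(\vartheta^lU_*^l)\bigr],\qquad K_*<2 .
\label{eq:capacity}
\end{equation}
\end{result}

The constants are evaluated in Appendix~\ref{app:const}:
\[
\alpha_\infty\simeq0.26906,\quad U_*\simeq0.5062,\quad M(x_*)\simeq0.835,\quad q(x_*)\simeq0.884,\quad K_*\simeq1.307 .
\]
Comparison with (\ref{eq:alphaM}) shows that $\alpha_c(l)>\alpha_M(l)$ for all large $l$, and that
\begin{equation}
\lim_{l\to\infty}\frac{\alpha_\infty-\alpha_c(l)}{\alpha_\infty-\alpha_M(l)}=\frac{K_*}2\simeq0.654 .
\end{equation}
The true loss of capacity caused by closing the sequence into cycles is about two thirds of the loss predicted by the SCSNA.
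Just below the capacity, the state differs from the state one period earlier in a fraction $(1-q)/2\simeq0.058$ of the spins,
to leading order in the stationary regime.

\section{Conclusions}

We have analyzed the zero-temperature path-integral equations of the finite-step sequence processing model uniformly in time,
keeping the retarded self-interaction.
For every $l\ge3$ the model retrieves its cycles forever at loading rates well above $0.138$,
and in an explicit region it does so without becoming periodic.
For long cycles we have determined the leading finite-length term in the overlap and in the storage capacity.
The SCSNA gives the correct limit $0.269$ and the correct exponential rate of approach, but a wrong coefficient.
The agreement between the two methods in Ref.~\cite{mko} is thus a consequence of the periodicity and Maxwell assumptions.

The difference between the capacities is small.
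Extrapolating the leading term to $l=7$ gives about $0.002$,
so we see no conflict with the simulations of $3000$ spins reported in Ref.~\cite{mko}.

Several questions remain.
We have not made $l_0$ explicit, so the strict inequality $\alpha_c>\alpha_M$ is not established for any particular small $l$.
Result~\ref{res:2} confines the late overlaps to a window much narrower than $U^l$, but does not assert that $m(t)$ converges.
Finite temperature, and times growing with $N$, have not been treated.

\appendix

\section{The new part of the Gaussian noise}\label{app:new}

We prove Lemma~\ref{lem:new}.
Let $d_0=1$. For $t\ge1$, let $d_t$ be the mean of the conditional variance of $s(t)$ given ${\cal F}_{t-1}$.
The variance $\delta_t^2$ is the minimum of $w\Sigma w^T$ over row vectors with $w_t=1$ and $w_u=0$ for $u>t$.
The vector $w'=w(1+B)$ has the same two properties.
All terms of $R$ in (\ref{eq:kernels}) are positive semidefinite, and $C$ is block diagonal in the classes. Hence
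\[
w\Sigma w^T\ge\alpha\,w'Cw'^T\ge\alpha\Bigl\langle\Bigl[s(t)+\sum_{u<t,\ u\equiv t}w'_us(u)\Bigr]^2\Bigr\rangle .
\]
The sum in the bracket is determined by ${\cal F}_{t-1}$. Therefore
\begin{equation}
\delta_t^2\ge\alpha d_t .
\label{eq:dd}
\end{equation}
Since $\delta_t>0$ implies $d_{t+1}>0$, all $\delta_t$ are positive.

Now assume the hypotheses of the lemma.
As $\delta_t\ge\delta_*$, we can write $m(t)+\phi(t)=y+\delta_*Z$.
Here $Z$ is standard Gaussian and independent of $(y,{\cal F}_t)$, and $y$ is Gaussian with mean $m(t)$ and variance $V_t-\delta_*^2$.
Conditioning also on $y$ can only lower the mean conditional variance, so
\[
d_{t+1}\ge\Bigl\langle1-M\Bigl(\frac{y+\eta(t)}{\delta_*}\Bigr)^2\Bigr\rangle .
\]
We use P\'olya's inequality $1-M(a)^2\ge e^{-2a^2/\pi}$ \cite{polya}.
It expresses that a centered square has less Gaussian measure than the centered disc of equal area.
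Together with $[y+\eta(t)]^2\le2y^2+\delta_*^2/2$ and $|m(t)|\le1$, it gives
\[
d_{t+1}\ge e^{-1/\pi}\bigl\langle e^{-4y^2/(\pi\delta_*^2)}\bigr\rangle
\ge e^{-1/\pi}\sqrt{\frac\pi8}\;\delta_*\,h(W),\qquad h(W)=\frac{e^{-1/(2W)}}{\sqrt W},
\]
where $W=V_t-(1-\pi/8)\delta_*^2$.
We have $V_t\ge\delta_t^2$, and $V_t\ge\alpha$ by (\ref{eq:Sigma}) and Lemma~\ref{lem:pos}. So $W\in[\alpha-\delta_*^2,2]$.
The function $h$ increases up to $W=1$ and then decreases, and $h(2)>h(1/2)$. Hence
\[
h(W)\ge h(\alpha-\delta_*^2)\ge h(\alpha)\exp\Bigl[-\frac{\delta_*^2}{2\alpha(\alpha-\delta_*^2)}\Bigr]\ge0.96\,h(\alpha),
\]
because $\delta_*^2/\alpha^2\le4/(25e)$.
Finally, $h(\alpha)=5\delta_*/(2\alpha)$ and $e^{-1/\pi}\sqrt{\pi/8}>0.45$.
Thus $d_{t+1}\ge\delta_*^2/\alpha=4e^{-1/\alpha}/25$, and (\ref{eq:dd}) gives $\delta_{t+1}\ge\delta_*$.

Let $P$ be the probability that $s(t+1)=1$ given ${\cal F}_t$.
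For $u\le t$, the spin $s(u)$ is determined by ${\cal F}_t$.
So $s(t+1)\ne s(u)$ has probability at least $\av{P(1-P)}=d_{t+1}/4$.
This is (\ref{eq:flip}) for $u\equiv t+1$. For the other $u$, we have $C(t+1,u)=0$.

\section{The extension of Table~\ref{tab} to all smaller loading rates}\label{app:table}

Take a row $(l_1,\alpha_1,x_1)$, and put $k=x_1\sqrt{\alpha_1}$.
For $\alpha\le\alpha_1$, choose $x=k/\sqrt\alpha\ge x_1>1$.
Then $Y=U(x)/k$ decreases with $x$, and so do $\hat\gamma$ and
\[
x^2\hat V=k^2\,\frac{1+Y^l}{1-Y^l}+4x^2n(x)^2 .
\]
The last two quantities also decrease with $l$, while $M(x)$ increases with $x$. Hence (\ref{eq:crit}) persists.

For the condition $\hat\gamma\le\delta_*/2$, it suffices to take $l=l_1$.
The ratio $\hat\gamma/\delta_*$ is proportional to $x^{-1}e^{x^2/(2k^2)}Y^{l_1-1}/(1-Y^{l_1})$.
Its logarithmic derivative is at most
\[
x\Bigl[\frac{l_1-2}{x^2}-\Bigl(l_1-1-\frac1{k^2}\Bigr)\Bigr].
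\]
In the last five rows, $(l_1-2)/x_1^2$ equals $0.20$, $0.55$, $1.04$, $1.95$, $3.56$.
The corresponding values of $l_1-1-k^{-2}$ are $0.90$, $1.74$, $2.56$, $4.44$, $7.29$.
So the ratio decreases for $x\ge x_1$.

\section{Estimates uniform in time}\label{app:uniform}

We prove Lemma~\ref{lem:uniform}.
Put $\lambda_0=(1+\pi\alpha_0/2)^{-1/2}$, which exceeds $0.74>U_*$.
Choose $z>1$ and $\lambda$ with $z\lambda_0<\lambda<1$.
For a lower triangular matrix $H$ with non-negative entries, define
\[
\|H\|_{t,z}=\max_{u\le t}\sum_{u'}H(u,u')\,z^{u-u'}\sqrt{V_{u'}/V_u}.
\]
This norm is submultiplicative.
As long as $\alpha\le V_u\le2$, the square root changes it only by a bounded factor.
We write $U_{t+1}=G(t+1,t)$ for the instantaneous response.

We show by induction that
\begin{equation}
V_t\le2,\qquad \delta_t\ge\delta_*,\qquad \|G\|_{t,z}\le\lambda .
\label{eq:ind}
\end{equation}
This is true at $t=0$. Assume it up to time $t$. By (\ref{eq:kernels}),
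\begin{equation}
\gamma_t\le\sum_u\Gamma(t,u)z^{t-u}=O(\lambda^l).
\label{eq:gam}
\end{equation}
So $\gamma_t\le\delta_*/2$ for large $l$, and Lemma~\ref{lem:new} gives $\delta_{t+1}\ge\delta_*$.

Let $p_t$ be the density of $m(t)+\phi(t)$ given ${\cal F}_t$.
It is Gaussian with variance at least $\delta_*^2$, so $p_t$ and $p_t'$ are $O(1)$.
A positive field applied at a time $u<t$ affects $s(t+1)$ only through $\eta(t)$.
The change of $\eta(t)$ is non-negative and is determined by ${\cal F}_t$.
It changes the conditional mean of $s(t+1)$ by at most $2\max p_t$ times its size.
Averaging, and letting the field tend to zero, we find
\begin{equation}
0\le G(t+1,u)\le\sqrt{\frac2\pi}\,\frac1{\delta_*}\,(\Gamma G)(t,u)\qquad(u<t).
\label{eq:delay}
\end{equation}
Since $V_{t+1}\ge\alpha$, these entries contribute $O(\lambda^l)$ to the weighted sum of row $t+1$.

For the remaining entry, Lemma~\ref{lem:pos} and (\ref{eq:Sigma}) give
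$U_{t+1}^2V_t\le X(t+1,t+1)\le2/\pi$ and $V_{t+1}\ge\alpha+X(t+1,t+1)$.
Hence $U_{t+1}\sqrt{V_t/V_{t+1}}\le\lambda_0$.
The weighted row sum is therefore at most $z\lambda_0+O(\lambda^l)\le\lambda$.
Then (\ref{eq:Sigma}) gives
\[
V_{t+1}\le\alpha+\frac2\pi+2\sqrt{\alpha V_{t+1}}\,\frac{\lambda^l}{1-\lambda^l},
\]
so $V_{t+1}\le2$ for large $l$. This proves (\ref{eq:ind}).

The average of $p_t$ is the Gaussian density with mean $m(t)$ and variance $V_t$. With (\ref{eq:delay}), this gives
\begin{equation}
U_{t+1}=2\av{p_t(-\eta(t))}=\frac{2n(x_t)}{\sqrt{V_t}}+O(\gamma_t),\qquad
\sum_{u<t}G(t+1,u)=O(\gamma_t).
\label{eq:inst}
\end{equation}
Thus $X(t+1,t+1)=4n(x_t)^2+O(\gamma_t)$. Also $m(t+1)=M(x_t)+O(\gamma_t)$, because $|\eta(t)|\le\gamma_t$.
The rows of $B$ have sums $O(\lambda^l)$, and (\ref{eq:zeroth}) follows.

It remains to prove the decay of the overlap.
Put $\eta^-=\Gamma s^-$, and omit the time $t$ on the right-hand side of the following form of (\ref{eq:minus}):
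\[
2m(t+1)=\av{\sgn(m+\phi+\eta)-\sgn(-m+\phi+\eta)}+\av{\sgn(-m+\phi+\eta)-\sgn(-m+\phi+\eta^-)} .
\]
The first term is twice the probability that $|\phi+\eta|<m$.
By conditioning on ${\cal F}_t$ as in (\ref{eq:inst}), the density of $\phi+\eta$ is at most $(2\pi V_t)^{-1/2}+O(\gamma_t)$.
The second term is $O(\av{\eta-\eta^-})=O((\Gamma m)(t))$, as in (\ref{eq:delay}).

If $x_t\le\zeta$ for all large $t$, then (\ref{eq:zeroth}) gives $V_t\ge\alpha+2/\pi-O(\zeta^2)$ from some time $t_0$ on. Hence
\[
m(t+1)\le[\lambda_0+O(\zeta^2)]\,m(t)+O\bigl((\Gamma m)(t)\bigr)\qquad(t\ge t_0).
\]
The bound $m(t)\le z^{t_0-t}$ is trivial for $t\le t_0$.
It propagates to all $t$ by this inequality, (\ref{eq:gam}) and $z\lambda_0<1$.

\section{The first-order effect of the self-interaction}\label{app:first}

We prove Lemma~\ref{lem:first}.
Write $\bar U=U(\bar x)$ and $\bar V=\alpha+4n(\bar x)^2$.
Since $|\alpha-A(\bar x)|\le\zeta$, we have $2n(\bar x)/\sqrt{\bar V}=\bar U+O(\zeta)$ and $\alpha/\bar V=1-\bar U^2+O(\zeta)$.
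Note that $\varepsilon\le U_*^l\le\zeta$.

{\it The kernels.}
Split $G=G_0+G_1$, where $G_0$ contains the entries $U_{u+1}$. We use the norm $\|\cdot\|=\|\cdot\|_{t+1,1}$.
By (\ref{eq:zeroth}) and (\ref{eq:inst}), the weighted sum of row $u+1$ of $G$ is
\[
\frac{2n(x_u)}{\sqrt{\alpha+4n(x_u)^2}}+O(\lambda^l).
\]
The leading term decreases with $x_u$, and $x_u\ge\bar x-\zeta$ during the whole history.
Hence $\|G\|\le\bar U+O(\zeta)$.
As $l\zeta\to0$, it follows that $\|G\|^{l}=O(\varepsilon)$.
So $\gamma_u=O(\varepsilon)$ for $u\le t$, and $\|G_1\|=O(\varepsilon)$ by (\ref{eq:inst}).
From $\|G^j-G_0^j\|\le j\|G_1\|\,\|G\|^{j-1}$ we obtain
\[
\|\Gamma-\alpha G_0^{l-1}\|=O(l\varepsilon^2),\qquad \|B-G_0^l\|=O(l\varepsilon^2).
\]
For $t-3l<u\le t$, Eqs.~(\ref{eq:zeroth}) and (\ref{eq:inst}) give $V_u=\bar V+O(\zeta)$ and $U_{u+1}=\bar U+O(\zeta)$. Therefore
\begin{align}
\eta(t)&=\alpha\bar U^{l-1}s(t+1-l)+O(l\zeta\varepsilon),\label{eq:eta}\\
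(BC)(t+1,t+1)&=\varepsilon\,C(t+1,t+1-l)+O(l\zeta\varepsilon).\label{eq:BC}
\end{align}
The error in (\ref{eq:eta}) is bounded uniformly over the realizations of the noise.

{\it The correlation over one period.}
Put $s^0(u+1)=\sgn[m(u)+\phi(u)]$.
It can differ from $s(u+1)$ only if $|m(u)+\phi(u)|\le\gamma_u$, which has probability $O(\varepsilon)$.
Let $r_u=\Sigma(u,u-l)/\sqrt{V_uV_{u-l}}$.
We have $r_u\ge0$ and $V_u(1-r_u^2)\ge\delta_u^2\ge\delta_*^2$.
So $r_u\in[0,r_{\max}]$ for a constant $r_{\max}<1$, which we may take larger than $q$.
For $t-l\le u\le t$,
\begin{equation}
C(u+1,u+1-l)=Q(\bar x,r_u)+O(\zeta).
\label{eq:CQ}
\end{equation}
By (\ref{eq:Sigma}),
\[
\Sigma(u+1,u+1-l)=\alpha C(u+1,u+1-l)+U_{u+1}U_{u+1-l}\,\Sigma(u,u-l)+O(\varepsilon).
\]
Dividing by $\bar V$ gives, for $t-l\le u<t$,
\[
r_{u+1}=F(r_u)+O(\zeta),\qquad F(r)=(1-\bar U^2)\,Q(\bar x,r)+\bar U^2r .
\]
The function $F$ is increasing and strictly convex, with fixed points $q$ and $1$.
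Let $\varrho$ be the slope of its chord between $q$ and $r_{\max}$.
Then $\varrho<1$, and $|F(r)-q|\le\varrho|r-q|$ on $[0,r_{\max}]$.
After $l$ steps, $r_t=q+O(\varrho^l+\zeta)$.
We choose $\vartheta$ with $\max(\varrho,\lambda^{1/3})<\vartheta<1$, so that $l\zeta=O(\vartheta^l)$.
Equation (\ref{eq:CQ}) at $u=t$ now gives (\ref{eq:C1}).

{\it The overlap.}
Put $E=s(t+1)-s^0(t+1)$, so that $m(t+1)=M(x_t)+\av E$.
Given ${\cal F}_t$, the mean of $E$ is $2\eta(t)p_t(0)+O(\varepsilon^2)$.
We insert (\ref{eq:eta}) and replace $s(t+1-l)$ by $s^0(t+1-l)$, at a further cost $O(\varepsilon^2)$.
The average of $p_t(0)s^0(t+1-l)$ is a Gaussian integral.
It equals the density of $m(t)+\phi(t)$ at $0$, times the mean of $s^0(t+1-l)$ given $m(t)+\phi(t)=0$. Thus
\[
\av E=\alpha\bar U^{l-1}\,\frac{2n(x_t)}{\sqrt{V_t}}\,
M\Bigl(\frac{x_{t-l}-r_tx_t}{\sqrt{1-r_t^2}}\Bigr)+O(l\zeta\varepsilon)
=\alpha\varepsilon b+O(\varepsilon\vartheta^l).
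\]
This is (\ref{eq:m1}).

{\it The variance.}
Let $Z=\phi(t)/\sqrt{V_t}$.
The projection of $s^0(t+1)$ on the span of $\phi$ is $2n(x_t)Z$.
By (\ref{eq:inst}), the projection of $E$ has norm $O(\varepsilon)$. Hence
\[
X(t+1,t+1)=4n(x_t)^2+4n(x_t)\av{ZE}+O(\varepsilon^2).
\]
The event $E\ne0$ has probability $O(\varepsilon)$, and on it $Z=-x_t+O(\varepsilon)$.
So $\av{ZE}=-x_t\av E+O(\varepsilon^2)$.
Substituting this, (\ref{eq:BC}) and (\ref{eq:C1}) into (\ref{eq:Sigma}) gives (\ref{eq:V1}).

\section{The values of the constants}\label{app:const}

The point $x_*$ solves $S(S-1)=x^2$.
The power series of $S$ gives $x_*^2\simeq1.92662$ and $S(x_*)\simeq1.97534$.
Hence $U_*\simeq0.50624$, $n(x_*)\simeq0.15225$, $M(x_*)\simeq0.83487$ and
$\alpha_\infty=4n^2(S^2-1)\simeq0.26906$.

Put $\kappa=\sqrt{(1-q)/(1+q)}$.
Integrating (\ref{eq:Qprime}) from $q$ to $1$ turns $q=Q(x_*,q)$ into
\[
\frac{\kappa^2}{1+\kappa^2}=\frac2\pi\int_0^\kappa\frac{e^{-x_*^2(1+a^2)/2}}{1+a^2}\,da .
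\]
Expanding the integrand, this becomes
\[
\kappa\simeq0.24295\,(1+\kappa^2)(1-0.6544\kappa^2+0.4855\kappa^4-0.3680\kappa^6+\cdots).
\]
Its solution is $\kappa\simeq0.2480$.
It follows that $q\simeq0.8841$ and $b=M(x_*\kappa)\simeq0.2693$.
Since $2M(x_*)/x_*^2+4x_*n(x_*)\simeq1.7120$, we get $K_*\simeq1.307$.
The inequality $K_*<2$ does not depend on this evaluation.

\end{document}
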